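\documentclass[reqno,10pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\Nzero}{\mathbb N_0}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large On strongly minimal asymptotic bases of order $h$ arising from additive systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

{\bf Abstract.} Let $h\geq2$, let $\Nzero=B_1\oplus\cdots\oplus B_h$ with every $B_i\neq\{0\}$, and let $A$ consist of the positive elements of the sets $B_i$. We prove that $A$ is a strongly minimal asymptotic basis of order $h$ if and only if $A(x)\ll x^{1/h}$ and every inclusion $B_j\subseteq B_l+B_l$ with $j\neq l$ comes from an equality $B_j=\{2b:b\in B_l\}$. This solves Nathanson's problem on strong minimality in closed form for all bases, fixed or mixed. For a partition $W_1,\ldots,W_h$ of the digit positions in a base $g\geq3$, the only condition is $W_i(x)=x/h+O(1)$. In base $2$ one must also exclude the proper inclusions $W_j\subsetneq W_l+1$. We further obtain an asymptotic formula for the number of integers lost when one element of $A$ is deleted, and we show that Chen and Chen's criterion for order $2$ extends to order $h$ exactly when $h\neq3,4$.

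\section{Introduction}

Write $\Nzero=\{0,1,2,\ldots\}$ and fix $h\geq2$. For $A\subseteq\Nzero$, let $A(x)=|A\cap[1,x]|$, and let $hA$ be the set of sums of $h$ elements of $A$, with repetitions allowed. If $\Nzero\setminus hA$ is finite, then $A$ is an asymptotic basis of order $h$. The effect of deleting an element $a$ from such a basis is measured by
\[
 E_a=hA\setminus h(A\setminus\{a\}).
\]
The basis is \emph{minimal} if every $E_a$ is infinite. It is \emph{strongly minimal} if each $a\in A$ satisfies $E_a(x)\geq c_aA(x)^{h-1}$ for some $c_a>0$ and all large $x$.

For $g\geq2$ and $W\subseteq\Nzero$, let $A_g(W)$ be the set of positive integers whose nonzero digits in base $g$ all occupy positions in $W$. A partition $\Nzero=W_1\sqcup\cdots\sqcup W_h$ gives the asymptotic basis
\begin{equation}\label{eq:Ag}
 A=A_g(W_1)\cup\cdots\cup A_g(W_h).
\end{equation}
We call the partition \emph{balanced} if $W_i(x)=x/h+O(1)$ for every $i$. In 1988, Nathanson~\cite{N} showed that the residue classes modulo $h$ give a strongly minimal basis when $g=2$, and he raised the following question for $g=2$.

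\smallskip\noindent
{\bf Nathanson's Problem.} For which partitions is the basis \eqref{eq:Ag} strongly minimal?

\smallskip
In Theorems A--D below, all the sets $W_i$ are infinite. The case $h=2$ was settled by Chen and Chen~\cite{CC} in 2011.

\smallskip\noindent
{\bf Theorem A.} For $g=h=2$, the basis \eqref{eq:Ag} is strongly minimal if and only if it is minimal and the partition is balanced.

\smallskip
A sufficient condition for every order was found by S.-Q. Chen in 2025 (see \cite[Theorem C]{CY}).

\smallskip\noindent
{\bf Theorem B.} Let $g=2$. If the partition is balanced and every $W_i$ contains more than $\log_2h$ consecutive integers, then \eqref{eq:Ag} is strongly minimal.

\smallskip
In 2026, Chen and Yan~\cite{CY} characterized the binary case by an infinite family of inequalities. Let $\mathcal K_h$ be the set of $k=(k_1,\ldots,k_h)\in\Nzero^h$ with sum $h$, let $\one=(1,\ldots,1)$, and let $P_j(t)=\sum_{w\in W_j,\,w<t}2^w$.

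\smallskip\noindent
{\bf Theorem C.} For $g=2$, the basis \eqref{eq:Ag} is strongly minimal if and only if the partition is balanced and, for all $i$, all $w\in W_i$ and all $k\in\mathcal K_h\setminus\{\one\}$, some $t\geq1$ satisfies
\begin{equation}\label{eq:CY}
 \sum_{j=1}^hk_jP_j(t)-\sum_{j\neq i}P_j(t)<
 \begin{cases}0,&t\leq w,\\ 2^w,&t>w.\end{cases}
\end{equation}

For bases larger than the order, Tang~\cite{T} then proved the following.

\smallskip\noindent
{\bf Theorem D.} If $g>h$, then \eqref{eq:Ag} is minimal. If moreover the partition is balanced, then \eqref{eq:Ag} is strongly minimal.

\smallskip
Results on ordinary minimality can be found in \cite{BS,CSY,CT}, and for mixed bases in \cite{N2}.

We treat a setting that contains all these constructions. From now on, $B_1,\ldots,B_h$ are subsets of $\Nzero$, all different from $\{0\}$, that form an \emph{additive system}
\[
 \Nzero=B_1\oplus\cdots\oplus B_h.
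\]
This means that each $n\in\Nzero$ has exactly one expression $n=\pi_1(n)+\cdots+\pi_h(n)$ with $\pi_i(n)\in B_i$. We call the numbers $\pi_i(n)$ the \emph{components} of $n$, and put
\[
 A_i=B_i\setminus\{0\},\qquad A=\bigcup_{i=1}^hA_i,\qquad H_i=\{n\in\Nzero:\pi_i(n)=0\}.
\]
The choice $B_i=A_g(W_i)\cup\{0\}$ gives \eqref{eq:Ag}. In all cases $A$ is an asymptotic basis of order $h$, by Lemma~\ref{l:split}.

\begin{theorem}\label{thm1}
The asymptotic basis $A$ of order $h$ is strongly minimal if and only if both of the following hold:
\begin{enumerate}
\item[(I)] $A(x)\ll x^{1/h}$;
\item[(II)] whenever $j\neq l$ and $B_j\subseteq B_l+B_l$, we have $B_j=\{2b:b\in B_l\}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor1}
Let $\Nzero=W_1\sqcup\cdots\sqcup W_h$ be a partition into nonempty sets.
\begin{enumerate}
\item[(a)] For $g\geq3$, the basis \eqref{eq:Ag} is strongly minimal if and only if the partition is balanced.
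\item[(b)] For $g=2$, it is strongly minimal if and only if the partition is balanced and there are no indices $j,l$ with $W_j\subsetneq W_l+1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (b) replaces the whole family \eqref{eq:CY} by one test for each pair of parts. If $W_j$ contains two consecutive integers, then it lies in no $W_l+1$. Hence two consecutive integers suffice in Theorem B, for every $h$. Part (a) extends the second assertion of Theorem D from $g>h$ to $g\geq3$, which is the best possible range, and gives its converse. Inclusions $W_j\subseteq W_l+1$ have appeared before in connection with minimality for $g=h=3$; see \cite{BS} and \cite[Remark 1.2]{T}.
\end{remark}

Our second result describes the individual sets $E_a$. Define
\[
 X=\{a\in A:\ a\notin B_j\text{ and }a+B_j\subseteq B_l+B_l\text{ for some }j\neq l\}.
\]

\begin{theorem}\label{thm2}
Assume \emph{(I)}. Then $H_i(x)\asymp x^{1-1/h}\asymp A(x)^{h-1}$. The set $X$ is finite, and it is empty if and only if \emph{(II)} holds. Moreover:
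\begin{enumerate}
\item[(a)] There is a constant $\delta>0$ such that, for every $i$ and every $a\in A_i\setminus X$,
\[
 E_a(x)\sim\delta_aH_i(x)\qquad(x\to\infty)
\]
with a rational number $\delta_a\in[\delta,1]$.
\item[(b)] If $a\in X$, then $E_a$ is finite, except possibly in two cases: $a=1$, where $E_1(x)\ll x^{1-2/h}+\log x$, and $a=2$ with $h\in\{3,4\}$, where $E_2(x)\ll\log x$. Both bounds are attained by suitable systems, for each $h$ to which they apply.
\end{enumerate}
\end{theorem}

In particular, if $A$ is strongly minimal, then one constant $c_a$ serves for all $a\in A$. Also, under (I), deleting an element $a\geq3$ destroys either finitely many integers or $\asymp x^{1-1/h}$ integers up to $x$.

Chen and Yan \cite[Remark 1]{CY} note that for $h=2$ the inequalities \eqref{eq:CY} may be replaced by minimality. We determine exactly when such a replacement is possible.

\begin{theorem}\label{thm3}
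\emph{(a)} If $(g,h)\notin\{(2,3),(2,4)\}$, then \eqref{eq:Ag} is strongly minimal if and only if it is minimal and the partition is balanced. For each of the two excluded pairs, some balanced partition gives a minimal basis that is not strongly minimal.

\emph{(b)} For every $h\geq2$, there is an additive system satisfying \emph{(I)} for which $A$ is minimal but not strongly minimal.
\end{theorem}

Testing integers whose digits outside $W_i$ are as large as possible is a familiar device \cite{CSY,N2,T}. From Chen and Yan \cite[Section 4]{CY} we take the ideas of following the carries along a long block of such digits, and of counting by means of disjoint blocks. They add the carry equations over a block. Our main new step, Lemma~\ref{l:types}, multiplies the ratios $(c_{t+1}+1)/(c_t+1)$ formed from successive carries instead. This works for arbitrary radices and leaves only two kinds of competing representations, each of which is decided by a local test.

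\section{Lemmas}

We use de Bruijn's classification of additive systems \cite{dB} (see also \cite{N3}). For integers $g_t\geq2$ $(t\geq0)$, put $G_0=1$ and $G_{t+1}=g_tG_t$. Every $n\in\Nzero$ has a unique expansion
\[
 n=\sum_{t\geq0}\eps_t(n)G_t,\qquad 0\leq\eps_t(n)\leq g_t-1,
\]
and we set $S(n)=\{t:\eps_t(n)\neq0\}$. De Bruijn's theorem states that, for every additive system, there are such radices $g_t$ and a partition $\Nzero=W_1\sqcup\cdots\sqcup W_h$ with
\[
 B_p=\{n\in\Nzero:S(n)\subseteq W_p\}\qquad(1\leq p\leq h).
\]
Fix such a description, and let $\chi(t)$ be the index with $t\in W_{\chi(t)}$. Intervals of positions consist of integers. For a finite set $T\subseteq\Nzero$, write
\[
 G(T)=\prod_{t\in T}g_t,\qquad Q_p(m)=G(W_p\cap[0,m))=|B_p\cap[0,G_m)|.
\]

\begin{lemma}(See \cite[Theorem 1]{N2} and its proof.)\label{l:split}
Let $b\in A_p$ and $b\geq2$. If $b$ is none of the numbers $G_t$, then $b$ is a sum of two elements of $A_p$. If $b=G_t$, then $b$ is the sum of the elements $G_{t-1}$ and $(g_{t-1}-1)G_{t-1}$ of $A$. Consequently, $hA$ contains every $n\geq h$.
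\end{lemma}

\begin{proof}
In the first case, write $b=G_t+(b-G_t)$ with $t\in S(b)$. The second case is clear. For $n\geq h$, start from the nonzero components of $n$ and split summands greater than $1$ until there are $h$ summands.
\end{proof}

The next lemma reduces the error term in \cite[Lemma 6]{CY} to logarithmic size.

\begin{lemma}\label{l:log}
Let $a\in A_i$, choose $s$ with $a<G_s$, and put
\[
 R=G_{s+h},\qquad U=\{a+G_u:u\in W_i,\ u\geq s+h\}\subseteq A_i.
\]
\begin{enumerate}
\item[(a)] Suppose that $n$ is a sum of at most $h$ elements of $A\setminus\{a\}$, one of which is at least $R$ and lies outside $U$. Then $n\notin E_a$.
\item[(b)] If $n\in E_a$, $n\geq R$ and $\pi_i(n)\neq a$, then
\begin{equation}\label{eq:form}
 n=a+G_u+r,\qquad u\in W_i,\quad u\geq s+h,\quad r\in H_i,\quad r<R.
\end{equation}
Thus $E_a\setminus(a+H_i)$ has $O_a(m)$ elements below $G_m$, and $O_a(\log x)$ elements up to $x$.
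\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that there are fewer than $h$ summands. Let $b$ be the distinguished summand, and let $u=\max S(b)\geq s+h$. Then $b-G_u\in B_{\chi(u)}$, and $b-G_u\neq a$ because $b\notin U$. Replace $b$ by $G_u$ and $b-G_u$, omitting the latter if it is zero. We now have $h-q$ summands, where $0\leq q<h$. The identity
\[
 G_u=G_{u-q}+\sum_{t=u-q}^{u-1}(g_t-1)G_t
\]
replaces $G_u$ by $q+1$ elements of $A$, all greater than $a$.

(b) The nonzero components of $n$ lie in $A\setminus\{a\}$, and one of them is at least $R$. By (a), every component that is at least $R$ lies in $U$. Hence $\pi_i(n)\in U$, and the other components have all their nonzero digits below position $s+h$. This gives \eqref{eq:form}. The counts follow, since $G_u\geq2^u$.
\end{proof}

For $k\in\mathcal K_h$, put $\Sigma_k=k_1B_1+\cdots+k_hB_h$, where $0B_p=\{0\}$. A representation of $n$ by $h$ elements of $A$ has \emph{type} $k$ if exactly $k_p$ summands lie in $A_p$ for each $p$. In that case $n\in\Sigma_k$. A representation of type $\one$ consists of the components of $n$. Therefore, for $a\in A_i$,
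\begin{equation}\label{eq:basic}
 n\in a+H_i,\quad n\geq h,\quad n\notin\bigcup_{k\neq\one}\Sigma_k
 \qquad\Longrightarrow\qquad n\in E_a.
\end{equation}
The following facts are standard; compare \cite[Lemma 2]{N} and \cite[Lemmas 3 and 9]{CY}.

\begin{lemma}\label{l:carry}
Consider a representation of $n$ as an element of $\Sigma_k$, and let $d_t$ be the sum of the digits of the summands at position $t$. There are integers $c_t$, the carries, such that $c_0=0$ and
\begin{equation}\label{eq:carry}
 d_t+c_t=\eps_t(n)+g_tc_{t+1},\qquad 0\leq d_t\leq k_{\chi(t)}(g_t-1),\qquad 0\leq c_t<\max_pk_p.
\end{equation}
Moreover, $n\bmod G_M\in\Sigma_k$ for every $M$.
\end{lemma}

\begin{proof}
Define $c_t$ by $\sum_{u<t}d_uG_u=(n\bmod G_t)+c_tG_t$. Taking differences gives the equation in \eqref{eq:carry}, and the bound on $d_t$ is clear. Let $K=\max_pk_p$. If $c_t<K$, then $g_tc_{t+1}\leq K(g_t-1)+c_t<Kg_t$, so $c_{t+1}<K$.

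The set $\Sigma_k$ consists of all finite sums $\sum d_tG_t$ with $0\leq d_t\leq k_{\chi(t)}(g_t-1)$. List the numbers $G_t$ with $t<M$ in nonincreasing order, each repeated $d_t$ times. Each term divides $G_M$ and divides the sum of the preceding terms. Hence, if the total is at least $G_M$, some initial segment has sum exactly $G_M$. Deleting such a segment $c_M$ times leaves an expression for $n\bmod G_M$ of the required kind.
\end{proof}

\begin{lemma}\label{l:thin}
Condition \emph{(I)} is equivalent to $\max_pQ_p(m)\ll G_m^{1/h}$. If it holds, then there is a constant $C\geq1$ such that
\begin{equation}\label{eq:balance}
 C^{-1}G(I)^{1/h}\leq G(I\cap W_p)\leq CG(I)^{1/h}
\end{equation}
for every $p$ and every finite interval $I\subseteq\Nzero$. Furthermore, the radices are bounded, every sufficiently long interval contains two elements of each $W_p$, and the sum of any $q$ of the sets $B_1,\ldots,B_h$ has $\asymp x^{q/h}$ elements in $[0,x]$.
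\end{lemma}

\begin{proof}
Since $A(G_m-1)=\sum_p(Q_p(m)-1)$, condition (I) implies $\max_pQ_p(m)\ll G_m^{1/h}$. Now assume this bound. As $\prod_pQ_p(m)=G_m$, we get $Q_p(m)\asymp G_m^{1/h}$ for every $p$, and \eqref{eq:balance} follows by taking quotients. The choice $I=\{t\}$ and $p\neq\chi(t)$ gives $g_t\leq C^h$. Since $G(I)\geq2^{|I|}$, the lower bound in \eqref{eq:balance} now gives the assertion on long intervals. The last assertion holds at $x=G_m-1$, and therefore for all $x\geq1$, because $G_{m+1}/G_m$ is bounded. Its case $q=1$ gives (I).
\end{proof}

Under (I), every maximal interval $[s,t)$ contained in one $W_p$ is finite. Merging each such interval into a single position with radix $G_t/G_s$ changes none of the sets $B_p$. \emph{Whenever \emph{(I)} is assumed, we suppose that this has been done.} Thus
\begin{equation}\label{eq:reduced}
 \chi(t)\neq\chi(t+1)\qquad(t\geq0).
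\end{equation}
We apply Lemma~\ref{l:thin} to this description, and put $g_*=\max_tg_t$.

Let $a\in B_i$, and let $j,l$ be indices with $j\notin\{i,l\}$; the case $l=i$ is allowed. Put
\[
 \alpha_t=\begin{cases}g_t-1,&t\in W_j,\\ \eps_t(a),&t\notin W_j.\end{cases}
\]
A position $t\notin W_l$ with $\alpha_t>0$ is called an \emph{obstruction} for $(a,j,l)$ unless
\begin{equation}\label{eq:obs}
 \alpha_t=1,\qquad t-1\in W_l\qquad\text{and}\qquad\alpha_{t-1}\leq g_{t-1}-2.
\end{equation}

\begin{lemma}\label{l:X}
Assume \emph{(I)}, and let $a,j,l$ be as above.
\begin{enumerate}
\item[(a)] We have $a+B_j\subseteq B_l+B_l$ if and only if $(a,j,l)$ has no obstruction. In particular, $B_j\subseteq B_l+B_l$ if and only if
\begin{equation}\label{eq:link}
 g_t=2\quad\text{and}\quad t-1\in W_l\qquad\text{for all }t\in W_j.
\end{equation}
\item[(b)] Let $D=D_{j,l}=\{t\in W_l:g_t\geq3\text{ or }t+1\notin W_j\}$. If \eqref{eq:link} holds, then $D$ is finite and $G_t\in X$ for all $t\in D$. If $a+B_j\subseteq B_l+B_l$, then \eqref{eq:link} holds and $S(a)\subseteq D\cup(D+1)$.
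\item[(c)] The set $X$ is finite, and it is empty if and only if \emph{(II)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The elements of $B_l+B_l$ are the finite sums $\sum_{t\in W_l}d_tG_t$ with $0\leq d_t\leq2g_t-2$. If $d_t\geq g_t$, then $d_tG_t=(d_t-g_t)G_t+G_{t+1}$. By \eqref{eq:reduced}, the pairs $\{t,t+1\}$ with $t\in W_l$ are disjoint. Hence $n\in B_l+B_l$ if and only if every $t\in S(n)\setminus W_l$ satisfies
\[
 \eps_t(n)=1,\qquad t-1\in W_l,\qquad\eps_{t-1}(n)\leq g_{t-1}-2.
\]
The elements of $a+B_j$ are the integers whose digit at $t$ equals $\alpha_t$ for $t\notin W_j$ and is arbitrary in $[0,\alpha_t]$ for $t\in W_j$. This proves the first assertion. The second is the case $a=0$.

(b) Under \eqref{eq:link}, the quotient $Q_l(m)/Q_j(m+1)$ is a product over $t\in W_l\cap[0,m)$, whose factor is $g_t/2$ if $t+1\in W_j$ and $g_t$ otherwise. It is therefore at least $(3/2)^{|D\cap[0,m)|}$. It is bounded by Lemma~\ref{l:thin}, so $D$ is finite. Let $t\in D$. The only possible obstruction for $(G_t,j,l)$ is $t+1$, and only if $t+1\in W_j$. In that case $g_t\geq3$, so \eqref{eq:obs} holds at $t+1$. Thus $G_t\in X$.

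Suppose next that $(a,j,l)$ has no obstruction. Then \eqref{eq:obs} holds on $W_j$, which gives \eqref{eq:link}. Let $w\in S(a)$, so that $w\notin W_j$. If $w\notin W_l$, then $w-1\in W_l$ by \eqref{eq:obs}, and so $w-1\in D$. If $w\in W_l\setminus D$, then $w+1\in W_j$ and $\alpha_w=1>g_w-2$, so that $w+1$ would be an obstruction. Hence $w\in D\cup(D+1)$.

(c) By (b), the set $X$ is finite, and it is empty exactly when $D_{j,l}=\varnothing$ for every pair satisfying \eqref{eq:link}. Consider such a pair. If $D=\varnothing$, then $W_j=W_l+1$ and all radices on $W_j\cup W_l$ equal $2$, so $B_j=\{2b:b\in B_l\}$. If $t\in D$, then $2G_t$ either lies in $A_l$ or equals $G_{t+1}$ with $t+1\notin W_j$. In both cases $2G_t\notin B_j$. Now apply (a).
\end{proof}

\section{Proof of sufficiency of Theorem \ref{thm1}}\label{s:suff}

In this section we assume (I) and fix $a\in A_i$. An integer $n\in a+H_i$ is \emph{full} on a set $T\subseteq\mathbb Z$ if $\eps_t(n)=g_t-1$ for every nonnegative $t\in T\setminus W_i$. Let $\ee_1,\ldots,\ee_h$ be the unit vectors of $\mathbb Z^h$. To $k\in\mathcal K_h$ we attach the vector
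\[
 f=k-\one+\ee_i.
\]
Its entries are at least $-1$ and have sum $1$, and $f_i\geq0$. The type $k=\one$ corresponds to $f=\ee_i$. If $n\in(a+H_i)\cap\Sigma_k$ is full at a position $t\geq0$, then \eqref{eq:carry} gives
\begin{equation}\label{eq:full}
 \eps_t(a)+g_tc_{t+1}\leq c_t+f_{\chi(t)}(g_t-1).
\end{equation}

\begin{lemma}\label{l:types}
There is an integer $L$, independent of $i$ and $a$, with the following properties. Every interval $I\subseteq\Nzero$ of length $L$ contains two elements of each $W_p$. If $n\in(a+H_i)\cap\Sigma_k$ is full on such an interval, then
\[
 f=\ee_l\qquad\text{or}\qquad f=2\ee_l-\ee_j
\]
for some $l$ and, in the second case, some $j\notin\{i,l\}$.
\end{lemma}

\begin{proof}
The first property holds for all large $L$ by Lemma~\ref{l:thin}. Suppose that $n\in(a+H_i)\cap\Sigma_k$ is full on $I$. For $t\in I\cap W_p$, we claim that
\begin{equation}\label{eq:ratio}
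 \frac{c_{t+1}+1}{c_t+1}\leq
 \begin{cases}1/g_t,&f_p=-1,\\ \max\{f_p,1\},&f_p\geq0.\end{cases}
\end{equation}
The first case is immediate from \eqref{eq:full}. In the second, put $F=\max\{f_p,1\}$. Then
\[
 g_tc_{t+1}\leq c_t+F(g_t-1)<g_tF(c_t+1),
\]
and the claim follows because the carries are integers.

Let $z$ be the number of entries of $f$ equal to $-1$, and let $\Pi$ be the product of the positive entries. The positive entries have sum $z+1$. Every positive integer $y$ satisfies $y\leq2^{y-1}$, with equality only for $y=1,2$. Hence $\Pi\leq2^z$, and equality forces $f$ to have a single positive entry, equal to $1$ or $2$. These are the two forms in the statement.

Suppose that $f$ has neither form. Then $\Pi\leq2^z-1\leq2^{z-\gamma}$, where $\gamma=-\log_2(1-2^{-h})>0$. Put $Y=G(I)^{1/h}\geq2^{L/h}$. By \eqref{eq:balance},
\[
 |I\cap W_p|\leq\log_2(CY),\qquad G(I\cap W_p)\geq Y/C.
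\]
Multiply \eqref{eq:ratio} over $t\in I$. The left side telescopes, and it is at least $1/h$ because all carries lie in $[0,h-1]$. Therefore
\[
 \frac1h\leq\Pi^{\log_2(CY)}\Bigl(\frac CY\Bigr)^z
 \leq(CY)^{z-\gamma}\Bigl(\frac CY\Bigr)^z
 \leq C^{2h}2^{-\gamma L/h}.
\]
This is false when $L$ is large in terms of $C$ and $h$.
\end{proof}

Part (a) of the next lemma is a local form of an argument in \cite[Section 3, Step 2]{T}.

\begin{lemma}\label{l:local}
Let $t\geq0$, and let $n\in(a+H_i)\cap\Sigma_k$ be full on $[t-4,t]$.
\begin{enumerate}
\item[(a)] If $f=\ee_l$ with $l\neq i$, then $t\notin S(a)$.
\item[(b)] If $f=2\ee_l-\ee_j$ with $j\notin\{i,l\}$, then $t$ is not an obstruction for $(a,j,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $\max_pk_p=2$, so all carries are at most $1$. At a position $u$ where $n$ is full, \eqref{eq:full} gives $c_{u+1}\leq c_u$, and it gives $c_{u+1}=0$ if $u\notin W_l$. It follows that $c_t=0$: for $t\leq1$ use $c_0=0$, and for $t\geq2$ note that one of $t-2,t-1$ lies outside $W_l$ by \eqref{eq:reduced}. If $t\in W_i$, then \eqref{eq:full} now yields $\eps_t(a)=0$. As $S(a)\subseteq W_i$, this proves (a).

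(b) Here $\max_pk_p\leq3$, so all carries are at most $2$. At a position $u$ where $n$ is full, \eqref{eq:full} reads
\begin{equation}\label{eq:alpha}
 \alpha_u+g_uc_{u+1}\leq
 \begin{cases}c_u,&u\notin W_l,\\ c_u+2g_u-2,&u\in W_l.\end{cases}
\end{equation}
In the first case $c_{u+1}\leq c_u/2\leq1$. In the second, $c_u\leq1$ implies $c_{u+1}\leq1$.

Let $v\in\{t-1,t\}$ with $v\geq1$. Then $c_{v-1}\leq1$: for $v\leq2$ use $c_0=0$, and for $v\geq3$ note that one of $v-3,v-2$ lies outside $W_l$. One more application of \eqref{eq:alpha} shows that
\begin{equation}\label{eq:cv}
 c_v\leq1,\qquad\text{and}\qquad c_v=0\ \text{ unless }v-1\in W_l.
\end{equation}
This is also true for $v=0$.

Now suppose that $t\notin W_l$ and $\alpha_t>0$. By \eqref{eq:alpha} and \eqref{eq:cv}, we have $\alpha_t=c_t=1$ and $t-1\in W_l$. Then $t-2\notin W_l$, so $c_{t-1}=0$ by \eqref{eq:cv}. Finally, \eqref{eq:alpha} at $u=t-1$ gives $\alpha_{t-1}\leq g_{t-1}-2$. Thus \eqref{eq:obs} holds.
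\end{proof}

The \emph{relative density} of a set $Z\subseteq a+H_i$ is $\lim Z(x)/H_i(x)$, when the limit exists. Let $G_M>a$, and let $H'$ be the set of multiples of $G_M$ in $H_i$. Then
\begin{equation}\label{eq:classes}
 a+H_i=\bigsqcup_{\nu\in(a+H_i)\cap[0,G_M)}(\nu+H').
\end{equation}
Each of these $G_M/Q_i(M)$ classes has counting function $H'(x)+O(1)$, so each has relative density $Q_i(M)/G_M$. Consequently, the digits at any finite set of positions outside $W_i$ are independent and uniformly distributed with respect to relative density.

\begin{lemma}\label{l:lower}
Put $\delta=g_*^{-L-5h^2}$. If $a\notin X$, then $\liminf_{x\to\infty}E_a(x)/H_i(x)\geq\delta$.
\end{lemma}

\begin{proof}
Choose $w\in S(a)$. For each of the $(h-1)^2$ pairs $(j,l)$ with $j\notin\{i,l\}$, Lemma~\ref{l:X}(a) provides an obstruction $t_{j,l}$ for $(a,j,l)$. The set
\[
 T=[0,L)\cup[w-4,w]\cup\bigcup_{j,l}[t_{j,l}-4,t_{j,l}]
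\]
has at most $L+5h^2$ elements. Hence the integers $n\in a+H_i$ that are full on $T$ have relative density at least $\delta$. By Lemmas~\ref{l:types} and~\ref{l:local}, none of them belongs to a set $\Sigma_k$ with $k\neq\one$. The result follows from \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of sufficiency]
Assume (I) and (II). Then $X=\varnothing$ by Lemma~\ref{l:X}(c), and $H_i(x)\asymp x^{1-1/h}\asymp A(x)^{h-1}$ by Lemma~\ref{l:thin}. Lemma~\ref{l:lower} therefore shows that $A$ is strongly minimal.
\end{proof}

\section{Proof of necessity of Theorem \ref{thm1}}

\begin{lemma}\label{l:upper}
Assume \emph{(I)}. Let $a\in A_i\cap X$, and let $j\notin\{i,l\}$ satisfy $a+B_j\subseteq B_l+B_l$.
\begin{enumerate}
\item[(a)] For every $y\in A_j$, the number $a+y$ is a sum of two elements of $A\setminus\{a\}$.
\item[(b)] Every $n\in E_a\cap(a+H_i)$ has a component equal to zero.
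\item[(c)] We have $E_a(x)\ll x^{1-2/h}+\log x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a+y=b+b'$ with $b,b'\in B_l$. Neither term is zero, because $\pi_j(a+y)=y\neq0$. Neither term equals $a$, because $y\notin B_l$. This proves (a).

If all components of $n\in a+H_i$ are nonzero, use (a) to replace the two components $a$ and $\pi_j(n)$. This shows that $n\in h(A\setminus\{a\})$, and proves (b).

By (b) and Lemma~\ref{l:thin}, the set $E_a\cap(a+H_i)$ has $O(x^{1-2/h})$ elements up to $x$. Lemma~\ref{l:log}(b) accounts for the rest of $E_a$.
\end{proof}

\begin{proof}[Proof of necessity]
Let $A$ be strongly minimal. We derive (I) by the comparison used in \cite[Lemma 7]{CY}, with no assumption on the radices. Fix $a_p\in A_p$ for each $p$. Put $Q=\max_pQ_p(m)$, and let $i$ attain this maximum. For large $m$, exactly $G_m/Q$ integers below $G_m$ lie in $a_i+H_i$. Strong minimality and Lemma~\ref{l:log}(b) give
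\[
 (Q-1)^{h-1}\leq A(G_m-1)^{h-1}\ll E_{a_i}(G_m-1)\leq\frac{G_m}{Q}+O(m).
\]
The implied constants do not depend on $m$, as only $h$ elements $a_p$ occur. Since $Q\geq G_m^{1/h}\geq2^{m/h}$, the term $O(m)$ is negligible compared with the left side. Hence $Q^h\ll G_m$, and (I) follows from Lemma~\ref{l:thin}.

If (II) failed, Lemma~\ref{l:X}(c) would give an element $a\in X$. By Lemma~\ref{l:upper}(c), we would have $E_a(x)=o(x^{1-1/h})=o(A(x)^{h-1})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In the original description in base $g$, we have $G_m=g^m$ and $Q_p(m)=g^{|W_p\cap[0,m)|}$. So, by Lemma~\ref{l:thin}, condition (I) says that the partition is balanced.

If $g\geq3$ and (I) holds, then every radix is still at least $3$ after merging. Hence \eqref{eq:link} never holds, and (II) is automatic.

Let $g=2$, and keep the original positions. If $W_j\subseteq W_l+1$, then $j\neq l$ and $B_j\subseteq\{2b:b\in B_l\}\subseteq B_l+B_l$. Conversely, let $j\neq l$, $B_j\subseteq B_l+B_l$ and $t\in W_j$. Then $2^t$ is a sum of two positive elements of $B_l$. The larger lies in $[2^{t-1},2^t)$, so $t-1\in W_l$. Finally, $B_j=\{2b:b\in B_l\}$ means that $W_j=W_l+1$. Thus (II) excludes precisely the proper inclusions $W_j\subsetneq W_l+1$.
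\end{proof}

\section{Proof of Theorem \ref{thm2}}

The opening assertions are contained in Lemmas~\ref{l:thin} and~\ref{l:X}. The systems attaining the bounds in (b) are given in Section~\ref{s:ex}.

\begin{proof}[Proof of part (a)]
Fix $a\in A_i\setminus X$, and use the notation of Section~\ref{s:suff}. Let $\mathcal P$ consist of the types $k$ of the following two kinds:
\begin{itemize}
\item $f=\ee_l$ with $l\neq i$;
\item $f=2\ee_l-\ee_j$ with $j\notin\{i,l\}$, where $(a,j,l)$ has only finitely many obstructions.
\end{itemize}
Choose $M\in W_i$ greater than $\max S(a)$ and greater than all the obstructions just mentioned.

Call $n\in a+H_i$ \emph{typical} if it meets the following requirements. First, $n$ is full on some interval of length $L$ in $[M,\infty)$. Second, whenever $(a,j,l)$ has infinitely many obstructions, $n$ is full on $[t-4,t]$ for at least one of these obstructions $t$. For each of these finitely many requirements there are infinitely many pairwise disjoint sets, of at most $L+5$ positions each, such that fullness on any one of them suffices. The requirement therefore fails on a set of upper relative density at most $(1-g_*^{-L-5})^q$, for every $q$. Hence the typical integers have relative density $1$.

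Let $n$ be typical, and write $n=\nu+n'$ with $\nu=n\bmod G_M$. We claim that
\begin{equation}\label{eq:claim}
 n\in E_a\quad\Longleftrightarrow\quad\nu\notin\bigcup_{k\in\mathcal P}\Sigma_k.
\end{equation}
By Lemmas~\ref{l:types} and~\ref{l:local}, $n$ lies in no $\Sigma_k$ with $k\notin\mathcal P\cup\{\one\}$. If the right side of \eqref{eq:claim} holds, then Lemma~\ref{l:carry} also excludes every $k\in\mathcal P$. All components of $n$ are nonzero, so $n\geq h$, and \eqref{eq:basic} gives $n\in E_a$.

Conversely, let $\nu\in\Sigma_k$ with $k\in\mathcal P$. We have $\pi_i(n')=0$, and each other component of $n'$ is a multiple of $G_M$ with at least two nonzero digits. If $f=\ee_l$, divide the nonzero digits of $\pi_l(n')$ between two positive summands. If $f=2\ee_l-\ee_j$, put $J=S(\pi_j(n'))$. Every $t\in J$ exceeds $M$, so it is not an obstruction, whence $g_t=2$ and $t-1\in W_l$. We may thus replace $\pi_j(n')$ by the two elements
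\[
 \sum_{t\in J}G_{t-1},\qquad\sum_{t\in J}(g_{t-1}-1)G_{t-1}
\]
of $A_l$. In both cases $n'$ becomes a sum of $h$ positive multiples of $G_M$, exactly $k_p$ of which lie in $A_p$. Also, $\nu$ is a sum of $h$ numbers less than $G_M$, with $k_p$ of them taken from $B_p$. Add the two representations term by term, matching the indices $p$. This writes $n$ as a sum of $h$ elements of $A$, each at least $G_M>a$. Hence $n\notin E_a$, and \eqref{eq:claim} is proved.

By \eqref{eq:classes}, \eqref{eq:claim} and Lemma~\ref{l:log}(b), the quotient $E_a(x)/H_i(x)$ tends to
\[
 \delta_a=\frac{Q_i(M)}{G_M}\,
 \Bigl|\bigl((a+H_i)\cap[0,G_M)\bigr)\setminus\bigcup_{k\in\mathcal P}\Sigma_k\Bigr|.
\]
This number is rational and at most $1$. It is at least $\delta$ by Lemma~\ref{l:lower}.
\end{proof}

\begin{proof}[Proof of part (b)]
The bound for $a=1$ is Lemma~\ref{l:upper}(c). Let $a\in A_i\cap X$ with $a\geq2$. Take $j,l$ as in Lemma~\ref{l:upper}, and $s,R,U$ as in Lemma~\ref{l:log}. By Lemma~\ref{l:split}, $a$ is a sum of two smaller elements of $A$.

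Let $n\in E_a$ with $n\geq R$. Suppose that $\pi_i(n)=a$. Then one component of $n$ is zero by Lemma~\ref{l:upper}(b), and some component outside $A_i$ is at least $R$. Splitting $a$ now contradicts Lemma~\ref{l:log}(a). Hence $n=a+G_u+r$ as in \eqref{eq:form}, and $E_a(x)\ll\log x$.

Assume that $E_a$ is infinite, so that $u$ may be taken arbitrarily large. We must show that $a=2$ and $h\in\{3,4\}$. Put $r_p=\pi_p(r)$, and let $q$ be the number of nonzero $r_p$. If $q=h-1$, then the components of $n$ give a representation avoiding $a$. If $q\leq h-3$, we split $a$ and apply Lemma~\ref{l:log}(a) to the summand $G_u$. Both cases contradict $n\in E_a$. Thus $q=h-2$, and we obtain three restrictions:
\begin{enumerate}
\item[(1)] $a$ is not a sum of two elements of $A_i$;
\item[(2)] no nonzero $r_p$ is a sum of two elements of $A\setminus\{a\}$;
\item[(3)] if $r_p\neq0$, then $a+r_p$ is not a sum of two elements of $A\setminus\{a\}$.
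\end{enumerate}
Indeed, if (1) fails, add $G_u$ to one of the two terms. If (2) fails, take the two terms and $a+G_u$. If (3) fails, take the two terms and $G_u$. Together with the remaining nonzero components of $r$, each choice writes $n$ as a sum of exactly $h$ elements of $A\setminus\{a\}$.

By Lemma~\ref{l:split}, restriction (1) gives $a=G_w$ with $w\geq1$, and (2) shows that every nonzero $r_p$ equals $1$ or $G_{w+1}$. These $h-2$ components are distinct, so $h\leq4$. By (3) and Lemma~\ref{l:upper}(a), we have $r_j=0$. Hence $r_p\neq0$ for all $p\notin\{i,j\}$. Now put $p=\chi(w-1)$, so that $p\neq i$ by \eqref{eq:reduced}.

\medskip\noindent
{\bf Case 1. $p=j$.} The position $w$ is not an obstruction for $(a,j,l)$, although $\alpha_w=1$ and $w-1\notin W_l$. Therefore $w\in W_l$, that is, $l=i$. Let $v$ be the largest element of $W_j$ below $u$. Taking $u$ large, we may assume that $v$ exceeds $s+h$ and every element of $D_{j,l}$. Each $t\in W_l$ with $t>v$ then satisfies $t+1\in W_j$. Since $u\notin W_j$, the interval $(v,u)$ meets neither $W_j$ nor $W_l$. By \eqref{eq:link}, we have $g_{w-1}=g_v=2$, and so
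\[
 n=(G_{w-1}+G_v)+(G_{w-1}+G_v)+r',\qquad r'=r+\sum_{v<t<u}(g_t-1)G_t.
\]
The first two terms lie in $A_j$. The number $r'$ has exactly $h-2$ nonzero components, none of them in $A_i$. This contradicts $n\in E_a$.

\medskip\noindent
{\bf Case 2. $p\neq j$.} Then $h\geq3$ and $r_p\in\{1,G_{w+1}\}$. In the identity
\[
 a+r_p=(r_p+G_{w-1})+(g_{w-1}-1)G_{w-1},
\]
both terms on the right lie in $A_p$ unless $r_p=G_{w-1}$ and $g_{w-1}=2$. By (3), this exception must occur. Hence $w=1$ and $a=g_0=2$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s:ex}

The two lemmas below also show that the bounds in Theorem~\ref{thm2}(b) are attained: Lemma~\ref{l:ex1} covers $h\geq3$, and Lemma~\ref{l:ex2} covers $h=2$.

\begin{lemma}\label{l:ex1}
Let $g=2$ and $h\geq3$, and consider the balanced partition
\[
\begin{gathered}
 W_1=\{0\}\cup\{t\in\Nzero:t\equiv-1\ (\mathrm{mod}\ h)\},\qquad W_2=\{h,2h,3h,\ldots\},\\
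 W_p=\{t\in\Nzero:t\equiv p-2\ (\mathrm{mod}\ h)\}\qquad(3\leq p\leq h).
\end{gathered}
\]
Then $X=\{1,2\}$ and $E_1(x)\gg x^{1-2/h}$. If $h\in\{3,4\}$, then also $E_2(x)\gg\log x$.
\end{lemma}

\begin{proof}
The partition satisfies \eqref{eq:reduced}. Its only proper inclusion $W_j\subsetneq W_l+1$ comes from $W_1+1=W_2\cup\{1\}$, and $D_{2,1}=\{0\}$. Lemma~\ref{l:X}(b) gives $1\in X\subseteq\{1,2\}$. Also $2\in X$, since $2+B_2\subseteq\{2b:b\in B_1\}$.

Let
\[
 N=\{n\in\Nzero:n\equiv-1\ (\mathrm{mod}\ 2^{h-1}),\ \pi_1(n)=1,\ \pi_2(n)=0\}.
\]
Then $N(x)\asymp x^{1-2/h}$ and $N\subseteq hA$. Consider any representation of $n\in N$ by $h$ elements of $A$, and let $k$ be its type. We have $k_1\geq1$ because $n$ is odd, and $k\neq\one$ because $\pi_2(n)=0$. The positions $0,\ldots,h-2$ meet each $W_p$ with $p\neq2$ exactly once, and $d_t+c_t=1+2c_{t+1}$ at these positions. Summing gives
\begin{equation}\label{eq:first}
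 h-k_2\geq\sum_{t=0}^{h-2}d_t=h-1+c_1+\cdots+c_{h-2}+2c_{h-1}.
\end{equation}
In particular, $c_{h-1}=0$. If $c_1=\cdots=c_{h-2}=0$, then $k_p\geq1$ for all $p\neq2$, and hence $k_2=0$. Otherwise exactly one of these carries, say $c_v$, is nonzero. Then $c_v=1$, $k_2=0$, and equality holds in \eqref{eq:first}. For $0\leq t\leq h-2$, the number $k_{\chi(t)}=d_t$ is therefore $3$ at $t=v-1$, $0$ at $t=v$, and $1$ elsewhere. In both cases $k_2=0$, all entries of $k$ are at most $3$, and only one entry exceeds $1$. Thus all carries are at most $2$.

We claim that $c_t=0$ for all $t\in W_2$. Let $t$ be the least counterexample. As $d_t=\eps_t(n)=0$, the carry $c_t$ is even, so $c_t=2$. Since $t-1\in W_1\setminus\{0\}$, we get $d_{t-1}+c_{t-1}=4$. Hence $k_1\geq d_{t-1}\geq2$ and $c_{t-1}\geq1$. The last inequality shows that $t\neq h$, so $t-h\in W_2$ and $c_{t-h}=0$. The positions $t-h,\ldots,t-2$ lie outside $W_1$, so their digit sums are at most $1$. They create no carry, and $c_{t-1}=0$. This contradiction proves the claim.

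It follows from \eqref{eq:carry} that $d_{t-1}=0$ for every $t\in W_2$. Thus every summand in $A_1$ equals $1$, and $N\subseteq E_1$.

Finally, let $h\in\{3,4\}$ and $n=2^{h-1}-1+2^u$, where $u\in W_3$ and $u>1$. Then $n\in N$ and $u-1\in W_2$. In any representation we have $c_{u-1}=d_{u-1}=0$, and so $c_u=0$. Hence $d_u=1$ and $\sum_{t<u}d_t2^t=2^{h-1}-1$. One summand is therefore $2^u$ or $2^u+2$, and the other $h-1$ summands add up to $2^{h-1}-1$ or $2^{h-1}-3$. Suppose that none of them equals $2$. For $h=3$, both equal $1$, and their sum is neither $3$ nor $1$. For $h=4$, all three lie in $\{1,4\}$, so their sum is divisible by $3$ and is neither $7$ nor $5$. Hence $n\in E_2$.
\end{proof}

\begin{lemma}\label{l:ex2}
Let $h\geq2$, $g_0=3$, $g_t=2$ for $t\geq1$, and $W_p=\{t\in\Nzero:t\equiv p-1\ (\mathrm{mod}\ h)\}$ for $1\leq p\leq h$. Then \emph{(I)} holds, $X=\{1\}$, and $E_1(x)\gg\log x$.
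\end{lemma}

\begin{proof}
Condition (I) follows from Lemma~\ref{l:thin}. The pairs satisfying \eqref{eq:link} are those with $j=l+1$, and the corresponding sets $D_{j,l}$ are empty, except for $D_{2,1}=\{0\}$. The position $1$ is an obstruction for $(a,j,l)=(2,2,1)$. Hence Lemma~\ref{l:X} gives $X=\{1\}$.

It suffices to show that $n=1+G_u\in E_1$ for every positive $u\in W_1$. Note that $n\geq h$, and consider a representation of $n$ by $h$ elements of $A$. If all carries vanish, then the only nonzero digit sums are $d_0=d_u=1$. As $h\geq2$, one summand is $1$.

Otherwise, let $v$ be least with $c_{v+1}>0$. Since $n<G_{u+1}$, we have $v<u$. For $0<t<u$, equation \eqref{eq:carry} reads $d_t+c_t=2c_{t+1}$. Thus $c_t\geq1$ for $v<t\leq u$, while $d_t=0$ for $0<t<v$ and for $t\geq u$. If $v>u-h$, then $d_0=1$ and $d_t=0$ for all other $t\in W_1$, so again one summand is $1$.

Suppose that $v\leq u-h$. For $v\geq1$ we have $k_{\chi(v)}\geq d_v=2c_{v+1}$, and for $v=0$ we have $2k_1\geq d_0=1+3c_1$. In both cases $k_{\chi(v)}\geq c_{v+1}+1$. The positions $v,\ldots,v+h-1$ meet each $W_p$ once, so
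\[
 h=\sum_pk_p\geq c_{v+1}+1+\sum_{t=v+1}^{v+h-1}(2c_{t+1}-c_t)
 =1+\sum_{t=v+2}^{v+h-1}c_t+2c_{v+h}\geq h+1.
\]
This is impossible, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
A strongly minimal basis \eqref{eq:Ag} is minimal, and its partition is balanced by Corollary~\ref{cor1}. For $g\geq3$, the converse is also contained in that corollary. Let $g=2$ and $h\notin\{3,4\}$, and suppose that the partition is balanced but $A$ is not strongly minimal. Then $W_j\subsetneq W_l+1$ for some $j,l$. Choose $w\in(W_l+1)\setminus W_j$ and put $a=2^w\geq2$. We have $a\notin B_j$ and
\[
 a+B_j\subseteq\{2b:b\in B_l\}\subseteq B_l+B_l,
\]
so $a\in X$. By Theorem~\ref{thm2}(b), the set $E_a$ is finite, and $A$ is not minimal.

For the remaining assertions, take the system of Lemma~\ref{l:ex1} with $h\in\{3,4\}$, or the system of Lemma~\ref{l:ex2} with any $h\geq2$. The set $E_a$ is infinite for $a\in X$ by these lemmas, and for $a\notin X$ by Lemma~\ref{l:lower}. Hence $A$ is minimal. Since $X\neq\varnothing$, condition (II) fails, and $A$ is not strongly minimal.
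\end{proof}

\end{document}
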